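\documentclass[reqno,12pt]{article}
\usepackage[T2A,T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\EE}{{\bf E}}
\newcommand{\GG}{{\bf G}}
\newcommand{\DD}{{\bf D}}
\newcommand{\VV}{{\bf V}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\ff}{\mathfrak f}
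\newcommand{\pv}{\mathrm{pv}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\antie}{\mbox{\fontencoding{T2A}\selectfont\CYREREV}}

\title{Linear decompositions of values of arithmetic Gevrey series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\EE$, $\GG$ and $\DD$ be the rings of values of $E$-functions, $G$-functions and 1-summed \antie-functions. Fischler and Rivoal have expressed each element of $\GG$ as a polynomial in elements of $\EE$ and $\DD$. We prove that a linear expression with three terms always exists: the whole ring $\VV$ generated by $\EE$ and $\DD$ is equal to $\EE+e^\alpha\DD+e^\beta\DD$, for any distinct algebraic numbers $\alpha,\beta$. Two terms are enough if principal values are used. In particular, each real element of $\VV$ is the real part of the value at $1$ of a mixed function with rational coefficients. These results come from identities between functions, in which no term can be omitted and which characterize $\GG$. As an application, a single division conjecture for mixed functions implies that $\EE\cap\GG=\DD\cap\GG=\EE\cap\DD=\Qbar$, and that Euler's constant lies neither in $\GG$ nor in $\EE+\DD$.
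\end{abstract}

\section{Introduction}

We fix an embedding of $\Qbar$ in $\CC$ and write $\N=\{0,1,2,\dots\}$. Let $g(t)=\sum_{n\ge0}a_nt^n\in\Qbar[[t]]$ satisfy a non-zero linear differential equation over $\Qbar(t)$. Assume that the conjugates of $a_n$, and a common denominator of $a_0,\dots,a_n$, are bounded by $C^{n+1}$ for some $C$. In the terminology of Siegel and Andr\'e \cite{andre}, $g$ is then a $G$-function, $\sum a_nz^n/n!$ is an $E$-function, and $\ff(x)=\sum n!a_nx^n$ is an \antie-function. These are the arithmetic Gevrey series of orders $0$, $-1$ and $1$.

The series $\ff$ usually diverges. For all but finitely many $\theta\in(-\pi/2,\pi/2)$, its 1-summation in the direction $\theta$ (see \cite{ramis,FR16}) is given for $z>0$ by
\begin{equation}\label{eq:sum}
\ff_\theta(1/z)=z\int_0^{e^{-i\theta}\infty}g(t)e^{-zt}\,dt=g(0)+\int_0^{e^{-i\theta}\infty}g'(t)e^{-zt}\,dt .
\end{equation}
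We write $\ff_+$ for $\ff_\theta$ with $\theta>0$ small, and $\ff_-$ for $\ff_\theta$ with $\theta<0$ small. Their average $\ff_\pv=\frac12(\ff_++\ff_-)$ is the {\em principal value} of $\ff$. The three sums coincide if $g$ has no singularity on $[0,+\infty)$. If $\ff$ has real coefficients, then $\ff_\pv(1/z)=\Re\ff_+(1/z)$.

Following Fischler and Rivoal \cite{FR14,FR16,FR18}, we denote by $\GG$ the ring of values at algebraic points of analytic continuations of $G$-functions, by $\EE$ the ring of values $F(1)$ of $E$-functions, and by $\DD$ the ring of numbers $\ff_+(1)$. Let $\VV$ be the ring generated by $\EE$ and $\DD$. Our starting point is the following result \cite[Theorems 1 and 5]{FR24}.

\begin{thmx}[Fischler, Rivoal]\label{thA}
The ring $\VV$ contains $\GG$. It is generated by $\GG$, $\EE$ and the numbers $\Gamma^{(s)}(a)$ with $s\in\N$, $a\in\Q\setminus\Z_{\le0}$. Moreover, the elements of $\GG$ are the finite limits of $E$-functions at infinity along some direction.
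\end{thmx}

Conjecturally, $\VV$ is the ring of exponential periods with $1/\pi$ adjoined \cite[\S4.3]{FR18}. The proof of Theorem~\ref{thA} writes a given $\xi\in\GG$ as a polynomial in elements of $\EE$ and $\DD$ by means of Wronskians, whose size depends on $\xi$. To our knowledge nothing more precise is known in general; see \cite[\S1.3.3]{coulomb} for a recent account. Our main result is that a linear expression of fixed shape exists, for every element of $\VV$.

\begin{theo}\label{th1}
Let $\alpha,\beta$ be distinct algebraic numbers. Then
$$\VV=\EE+e^\alpha\DD+e^\beta\DD .$$
More precisely, any element of $\VV$, and in particular any element of $\GG$, is equal to $F(1)+e^\alpha\ff_{1,+}(1)+e^\beta\ff_{2,+}(1)$ for an $E$-function $F$ and \antie-functions $\ff_1,\ff_2$ with coefficients in $\Q(i,\alpha,\beta)$.
\end{theo}

For instance $\EE+\DD+e\DD$ is a ring, and it contains $\GG$. An expression of this shape is given for $\log 2$ in \cite[Eq.~(3.2)]{FR24}, with $\alpha=-1$ and $\beta=-2$.

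A formal sum $\Psi(z)=F(z)+\ff(1/z)$ is called a {\em mixed function} in \cite{FR24}, and $\EE+\DD$ is the set of values $\Psi_+(1)$. The strongest statement one could hope for is $\VV=\EE+\DD$. We shall see that it is very likely false. It becomes true when the lateral sum is replaced with the principal value.

\begin{theo}\label{th2}
The ring $\VV$ is the set of numbers $F(1)+\ff_\pv(1)$, where $F$ is an $E$-function and $\ff$ an \antie-function; their coefficients can be taken in $\Q(i)$. The real elements of $\VV$ are exactly the numbers
$$F(1)+\Re\ff_+(1)$$
where $F$ and $\ff$ have rational coefficients. In particular $\VV\cap\R=\Re(\EE+\DD)$ and $\VV=\EE+\DD+\overline{\DD}$.
\end{theo}

Both theorems are obtained by letting $z=1$ in identities between functions. Let $\cV$ be the ring of functions of $z>0$ generated by the $E$-functions and the sums $\ff_+(1/z)$. Below, $F$ always denotes an $E$-function, and $\ff,\ff_1,\ff_2$ denote \antie-functions.

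\begin{theo}\label{th3}
$(i)$ Let $\alpha,\beta$ be distinct algebraic numbers. Any element of $\cV$ can be written as $F(z)+e^{\alpha z}\ff_{1,+}(1/z)+e^{\beta z}\ff_{2,+}(1/z)$, with coefficients in $\Q(i,\alpha,\beta)$.

$(ii)$ The ring $\cV$ is the set of functions $F(z)+\ff_\pv(1/z)$, and the coefficients can be taken in $\Q(i)$.

$(iii)$ The constant functions in $\cV$ are exactly the elements of $\GG$. For any real $\xi\in\GG$ there exist $F,\ff_1,\ff_2$ with rational coefficients such that $\ff_1(0)=0$ and
\begin{equation}\label{eq:xi}
\xi=F(z)+\ff_{1,+}(1/z)+e^{-z}\ff_{2,+}(1/z)\qquad\text{for all }z>0 .
\end{equation}

$(iv)$ A function $F(z)+e^{\alpha z}\ff_+(1/z)$ with $\alpha\in\Qbar$ is never a transcendental constant.
\end{theo}

Eq.~\eqref{eq:xi} sharpens both assertions of Theorem~\ref{thA} on $\GG$ at once: $\xi$ is the limit at $+\infty$ of an $E$-function whose asymptotic expansion involves only one exponential, and has rational coefficients apart from $\xi$. By $(iv)$, neither \antie-function can be omitted in $(i)$. The $E$-function is needed too, because the other two terms have restricted growth at $+\infty$.

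We are not able to prove unconditionally the numerical counterpart of $(iv)$, namely that $\VV\neq\EE+e^\alpha\DD$. It follows from the next conjecture, which is modelled on \cite[Conjecture 3]{FR24}.

\begin{conj}\label{conj}
Let $\Psi$ be a mixed function such that $\Psi_\pv(1)=0$. Then $\Psi_\pv(z)/(z-1)$ is the principal value of a mixed function.
\end{conj}

Theorem~\ref{th3}$(ii)$ gives this statement a much wider scope than its form suggests.

\begin{theo}\label{th4}
Under Conjecture~\ref{conj}, the following assertions hold.

$(i)$ If a mixed function satisfies $\Psi_\theta(1)=0$ with $|\theta|<\pi/2$, then $\Psi(z)/(z-1)$ is a mixed function. This is \cite[Conjecture 3]{FR24}, which implies $\EE\cap\DD=\Qbar$.

$(ii)$ For any $\alpha\in\Qbar$ we have $\GG\cap(\EE+e^\alpha\DD)=\Qbar$. In particular $\EE\cap\GG=\DD\cap\GG=\Qbar$, and neither of the last two terms can be omitted in Theorem~\ref{th1}.

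$(iii)$ Let $a>0$ be rational and $s\in\N$, with $s\ge1$ if $a$ is an integer. Then $\Gamma^{(s)}(a)$ belongs neither to $\GG$ nor to $\EE+\DD$.
\end{theo}

Fischler and Rivoal point out in \cite[\S1]{FR24} that they know no functional conjecture which excludes Euler's constant and $\Gamma(a)$ from $\GG$, and they ask in \cite[\S2.2]{FR24} whether $\Gamma^{(s)}(a)\in\EE+\DD$. Assertion $(iii)$ addresses both points, conditionally. Theorems~\ref{th1} to~\ref{th3} depend on no conjecture.

\medskip

The main tool is a splitting lemma. Any linear combination of $G$-functions with coefficients in $\GG$ is the sum of a $G$-function and of a function holomorphic on a large prescribed set. It rests on the fact, proved in \cite{FR14}, that elements of $\GG$ are sums of rapidly convergent $G$-series. From it we construct a function on a segment which has algebraic Taylor expansions at both ends, and prescribed moments modulo algebraic numbers. Its Laplace transform provides the decompositions.

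In \S\ref{sec2} we gather what we need on $G$-functions, and \S\ref{sec3} contains the construction just described. A module of Laplace transforms, which turns out to be $\cV$, is studied in \S\ref{sec4}. Theorems~\ref{th1} to~\ref{th3} are proved in \S\ref{sec5}, and Theorem~\ref{th4} in \S\ref{sec6}.

\section{Functions of type $G$}\label{sec2}

\subsection{Definition and known results}\label{ssec21}

For a subfield $\K$ of $\Qbar$, let $\cG_\K$ and $\cE_\K$ be the sets of $G$- and $E$-functions with coefficients in $\K$. We drop the index when $\K=\Qbar$, and we denote by $\GG\cG$ and $\GG\cE$ the $\GG$-modules of power series spanned by $\cG$ and $\cE$. The following facts will be used freely.

\begin{itemize}
\item (See \cite[\S1]{andre} and \cite[\S2]{FR14}.) The ring $\cG$ contains the algebraic power series and the series ${}_{p+1}F_p$ with rational parameters. It is stable under derivation, integration, Hadamard product $\odot$, composition with algebraic series vanishing at $0$, and the map $\sum a_nt^n\mapsto\sum a_{2n}t^n$. It is also stable under Galois conjugation of the coefficients, so it is spanned over $\Qbar$ by $\cG_\Q$. The $E$-functions form a ring, and so do the \antie-functions.

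\item (Andr\'e, Chudnovsky, Katz; see \cite[\S4.1]{FR14}.) The minimal differential operator of a $G$-function is Fuchsian with rational exponents. At any $c\in\Qbar$ it has a basis of solutions which are finite sums
\begin{equation}\label{eq:nilsson}
\sum_{r\in\Q,\ k\in\N}\tau^r(\log\tau)^k\,u_{r,k}(\tau),
\end{equation}
where $\tau=t-c$ and $u_{r,k}\in\cG$. At an ordinary point, these solutions are $G$-functions of $\tau$.

\item (Fischler, Rivoal \cite[Theorem 1 and \S\S2--4]{FR14}.) The coordinates in such a basis of any branch of the $G$-function belong to $\GG$. The ring $\GG$ contains $\Qbar$, $\pi$, $1/\pi$ and the logarithms of non-zero algebraic numbers. Any $\xi\in\GG$ is equal to $A(1)$ for some $A\in\cG_{\Q(i)}$ with arbitrarily large radius of convergence.
\end{itemize}

A $\Qbar$-linear form $\lambda:\CC\to\Qbar$, applied to the coefficients, maps $\GG\cG$ to $\cG$ and $\GG\cE$ to $\cE$. Taking $\lambda(1)=1$, we see that {\em an element of $\GG\cG$ with algebraic coefficients is a $G$-function}.

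\begin{defi}
A holomorphic function is {\em of type $G$} if it is an analytic continuation of $u(t-c)$ for some $u\in\GG\cG$ and $c\in\Qbar$.
\end{defi}

By the facts above, such a function can be continued along any path that avoids a certain finite subset of $\Qbar$. At any $c\in\Qbar$, each of its branches has the form \eqref{eq:nilsson} with $u_{r,k}\in\GG\cG$; if the branch is holomorphic at $c$, its Taylor series lies in $\GG\cG$. A homographic change of variable gives the same at $\infty$, with $\tau=1/t$. In particular the growth at infinity is at most polynomial. Conversely, any sum \eqref{eq:nilsson} with $u_{r,k}\in\GG\cG$ is of type $G$, as one sees by expanding it at a nearby algebraic point. Sums, products and derivatives of functions of type $G$ are of type $G$.

\subsection{Integrals along compact paths}

\begin{lem}\label{lem1}
Let $h$ be of type $G$, and holomorphic along a compact path $\Delta$ with algebraic endpoints. Put $m_n=\int_\Delta t^nh(t)\,dt$. Then $\sum m_nx^n\in\GG\cG$. Equivalently, $\int_\Delta h(t)e^{-zt}dt\in\GG\cE$.
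\end{lem}

\begin{proof}
By subdivision, deformation and linearity, we may assume that $h(t)=g(t-c)$ with $g\in\cG$, $c\in\Qbar$, and that $\Delta$ is a segment $[c_1,c_2]$ with algebraic endpoints inside the disk of convergence. Let $L$ be the minimal operator of $h$, and
$$C(w)=\int_{c_1}^{c_2}\frac{h(t)}{w-t}\,dt .$$
The jump of $C$ across the segment is $\pm2i\pi h$. Hence $LC$ is holomorphic on $\CC\setminus\{c_1,c_2\}$. It has moderate growth at $c_1$, $c_2$ and $\infty$, so it is a rational function.

Let $w_0\ne c$ be an algebraic ordinary point of $L$ outside the segment. Each derivative of $C$ at $w_0$ is in $\GG$, being a difference of two values of a primitive of $h(t)(w_0-t)^{-j}$, up to a rational factor. Therefore $LC$ is the quotient of an element of $\GG[w]$ by a power of $(w-c_1)(w-c_2)$. At $w_0$ the operator $L$ has a basis of solutions made of $G$-functions. Their Wronskian is an algebraic function, because $L$ is Fuchsian with rational exponents, and it does not vanish at $w_0$. Variation of constants now gives $C(w_0+x)\in\GG\cG$. Thus $C$ is of type $G$, and its expansion at infinity is $\sum m_nw^{-n-1}$.
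\end{proof}

The next lemma is the classical splitting by a Cauchy integral.

\begin{lem}\label{lem2}
Let $c\neq p$ be algebraic, and let $\Delta$ be the circle with center $c$, described once counterclockwise from $p$ to $p$. Let $h$ be of type $G$ and holomorphic along $\Delta$; its initial and final germs may differ. There is a function $C$ of type $G$, holomorphic outside $\Delta$ and at $\infty$, such that $h-C$ extends holomorphically across $\Delta\setminus\{p\}$ to the open disk.
\end{lem}

\begin{proof}
The integral $\frac1{2i\pi}\int_\Delta\frac{h(s)}{s-t}ds$ defines a function $I(t)$ inside the circle and a function $-C(t)$ outside. Their difference $I+C$ across $\Delta\setminus\{p\}$ is $h$. By Lemma~\ref{lem1}, the expansion of $C$ at $\infty$ is in $\GG\cG$.
\end{proof}

\section{$G$-functions with prescribed expansions and moments}\label{sec3}

\subsection{A splitting lemma}

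We call a subset $X$ of $\CC$ {\em thin} if $x/|x|$ has only finitely many limit values as $x\to\infty$ in $X$. Bounded sets, lines and half-strips are thin. If $X$ is thin then so are $[0,1]\cdot X$, the image of $X$ under a polynomial, and any set within bounded distance of $X$.

We shall use Hadamard's multiplication theorem \cite{hadamard}: if two power series extend holomorphically to open sets $\CC\setminus T_1$ and $\CC\setminus T_2$, star-shaped with respect to $0$, then their Hadamard product extends holomorphically to $\CC\setminus T_1T_2$.

\begin{lem}\label{lem3}
Let $u\in\GG\cG$, and let $X$ be thin. There exists $v\in\GG\cG$ such that $u-v\in\cG_{\Q(i)}$ and $v$ extends holomorphically to an open set which contains $X$ and is star-shaped with respect to $0$.
\end{lem}

\begin{proof}
By linearity we may assume that $u=\xi g$ with $\xi\in\GG$ and $g\in\cG_\Q$. The function $g$ is holomorphic outside finitely many half-lines $\sigma_j[1,+\infty)$, with $\sigma_j\ne0$. Choose $\omega\in\R$ such that no $\omega+\arg\sigma_j$ is a limit direction of $X$. If $\varepsilon>0$ is small and $R>1$ is large, the set
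$$T=\{x:\ |x|\ge R,\ |\arg x-\omega|\le\varepsilon\}$$
satisfies $\sigma_jT\cap X=\emptyset$ for all $j$.

Take $p\in\Q(i)$ in the interior of $T$. The homography $m(x)=(1-p)x/(x-p)$ fixes $0$ and $1$, and is bounded on $\CC\setminus T$. Choose $A\in\cG_{\Q(i)}$ with $A(1)=\xi$ and radius of convergence greater than this bound. Then $B=A\circ m$ belongs to $\cG_{\Q(i)}$, is holomorphic on $\CC\setminus T$, and $B(1)=\xi$. Hence $(\xi-B(x))/(1-x)$ is also holomorphic on $\CC\setminus T$. Put
$$v=\frac{\xi-B(x)}{1-x}\odot g=\xi g-\frac{B(x)}{1-x}\odot g .$$
The last term is in $\cG_{\Q(i)}$. By Hadamard's theorem, $v$ is holomorphic outside $\bigcup_j\sigma_jT$.
\end{proof}

\subsection{Expansions at several points}

To treat several points at once, we expand in powers of a polynomial, as in Jacobi's multipoint Taylor series.

\begin{lem}\label{lem4}
Let $\K\subset\Qbar$ be a field containing $i$. Let $c_1,\dots,c_m\in\K$ be distinct, let $u_1,\dots,u_m\in\GG\cG$, and let $X$ be a connected thin set containing the $c_j$. There is a function $\psi$ of type $G$, holomorphic on a neighborhood of $X$, such that
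$$\psi(c_j+x)-u_j(x)\in\cG_\K\qquad(1\le j\le m).$$
\end{lem}

\begin{proof}
Let $Q(t)=\prod_j(t-c_j)$, and let $t_j(y)$ be the algebraic power series such that $Q(t_j(y))=y$ and $t_j(0)=c_j$. The Vandermonde system
$$\sum_{\ell=0}^{m-1}t_j(y)^\ell\,w_\ell(y)=u_j(t_j(y)-c_j)\qquad(1\le j\le m)$$
has a determinant which is algebraic and non-zero at $y=0$. Its solution therefore satisfies $w_\ell\in\GG\cG$. Apply Lemma~\ref{lem3} to $w_\ell$ and the thin set $Q(X)$, and call $v_\ell$ the resulting function. Then $\psi(t)=\sum_\ell t^\ell v_\ell(Q(t))$ is holomorphic on a neighborhood of $X$. Near $c_j$ we have
$$\psi(t)-u_j(t-c_j)=\sum_\ell t^\ell\,(v_\ell-w_\ell)(Q(t)),$$
which is a $G$-function of $t-c_j$ with coefficients in $\K$.
\end{proof}

\subsection{Moments}

We recall some classical formulas for the Legendre polynomials \cite[Chapter XV]{WW}:
\begin{gather}
\sum_{k\ge0}P_k(t)\zeta^k=(1-2t\zeta+\zeta^2)^{-1/2},\qquad\int_{-1}^1P_kP_\ell=\frac{2\delta_{k,\ell}}{2k+1},\label{eq:leg1}\\
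P_k(t)=\frac1\pi\int_0^\pi\big(t+\sqrt{t^2-1}\cos\vartheta\big)^kd\vartheta,\qquad P_k(1+2x)=\sum_{j\ge0}\binom{2j}{j}\binom{k+j}{2j}x^j.\label{eq:leg2}
\end{gather}
The substitution $\zeta^k\mapsto P_k(t)$ will turn conditions at the three points $0,1,-1$ into conditions on moments and at the two points $\pm1$.

\begin{prop}\label{prop1}
Let $\sum\mu_nx^n\in\GG\cG$, and let $X$ be a connected thin set containing $[-1,1]$. There is a function $\varphi$ of type $G$, holomorphic on a neighborhood of $X$, such that the three series
$$\varphi(1+x),\qquad\varphi(-1+x),\qquad\sum_{n\ge0}\Big(\mu_n-\int_{-1}^1t^n\varphi(t)\,dt\Big)x^n$$
belong to $\cG_{\Q(i)}$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the linear form on $\CC[t]$ defined by $\Lambda(t^n)=\mu_n$. By \eqref{eq:leg1},
$$\sum_{k\ge0}\Lambda(P_k)\zeta^k=\frac1{\sqrt{1+\zeta^2}}\sum_{n\ge0}\binom{2n}{n}\mu_n\Big(\frac{\zeta}{2(1+\zeta^2)}\Big)^n\in\GG\cG .$$
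Hence $u(\zeta)=\sum_k(k+\frac12)\Lambda(P_k)\zeta^k$ is in $\GG\cG$.

Let $I_t$ be the segment with endpoints $t\pm\sqrt{t^2-1}$. These have product $1$ and sum $2t$, so $I_t$ is within distance $1$ of $[0,2t]$. Therefore the smallest set $Y$ which is star-shaped with respect to $0$, and contains the disk $|\zeta|\le2$ and all $I_t$ with $t\in X$, is thin. Lemma~\ref{lem4} provides a function $\eta(\zeta)=\sum\eta_k\zeta^k$, holomorphic on a neighborhood of $Y$, such that $\eta-u$, $\eta(1+x)$ and $\eta(-1+x)$ are in $\cG_{\Q(i)}$. Put
$$\varphi(t)=\frac1\pi\int_0^\pi\eta\big(t+\sqrt{t^2-1}\cos\vartheta\big)\,d\vartheta .$$
This does not depend on the choice of the square root, and it is holomorphic on a neighborhood of $X$. By \eqref{eq:leg2} we have $\varphi=\sum\eta_kP_k$, uniformly on a complex neighborhood of $[-1,1]$.

Using \eqref{eq:leg2} again, the coefficient of $x^j$ in $\varphi(1+2x)$ is $\binom{2j}{j}\rho_j$, where
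$$\rho_j=\sum_k\eta_k\binom{k+j}{2j}=\operatorname{Res}_{\zeta=1}\frac{\zeta^j\eta(\zeta)}{(\zeta-1)^{2j+1}} .$$
Let $y=\zeta^{1/2}-\zeta^{-1/2}$, so that $\zeta(y)^{1/2}=y/2+\sqrt{1+y^2/4}\in\Q[[y]]$. After this change of variable, $\rho_j$ is the coefficient of $y^{2j}$ in $\eta(\zeta(y))\,\zeta'(y)\,\zeta(y)^{-1/2}$. This series is in $\cG_{\Q(i)}$, because $\eta(1+x)$ is. Hence $\varphi(1+x)\in\cG_{\Q(i)}$, and $\varphi$ is of type $G$. The same argument applied to $\eta(-\zeta)$ shows that $\varphi(-1+x)\in\cG_{\Q(i)}$.

Finally, \eqref{eq:leg1} gives $\Lambda(P_k)-\int_{-1}^1P_k\varphi=\Lambda(P_k)-\eta_k/(k+\frac12)$, which is in $\Q(i)$ since $\eta-u\in\cG_{\Q(i)}$. Each $t^n$ is a rational combination of the $P_k$, so the third series of the proposition has coefficients in $\Q(i)$. It lies in $\GG\cG$ by Lemma~\ref{lem1}, hence in $\cG_{\Q(i)}$.
\end{proof}

\section{A module of Laplace transforms}\label{sec4}

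The computations of this section are in the spirit of Andr\'e's duality \cite{andre} and of the construction of solutions of $E$-operators in \cite{FR18}. We need to keep track of the ring of coefficients, so we give the details.

\subsection{Definition and first properties}\label{ssec41}

Let $\cN$ be the ring of germs at $+\infty$ of functions of type $G$. These are the sums \eqref{eq:nilsson} with $\tau=1/t$ and $u_{r,k}\in\GG\cG$. Each of them is holomorphic, with polynomial growth, on some half-plane $\Re t>R_0$.

\begin{defi}
We denote by $\cL$ the set of functions of $z>0$ of the form
$$y(z)=y_0(z)+\int_R^{+\infty}h(t)e^{-zt}dt,$$
where $y_0\in\GG\cE$, $h\in\cN$ and $R$ is a large integer. We call $h$ the {\em tail} of $y$.
\end{defi}

By Lemma~\ref{lem1}, changing $R$ only modifies $y_0$. The tail is determined by $y$. Indeed, suppose that $\int_R^{+\infty}h(t)e^{-zt}dt\in\GG\cE$. Its restriction to $\Re z=1$ is the Fourier transform of the $L^2$ function $h(t)e^{-t}{\bf 1}_{t\ge R}$, and it extends to an entire function of exponential type. By the Paley--Wiener theorem that $L^2$ function has compact support, so $h=0$.

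Thus $\cL$ is a $\GG$-module, and {\em two elements of $\cL$ have the same tail if and only if their difference is in $\GG\cE$}. If $y$ has tail $h$, an integration by parts shows that $zy$ has tail $h'$.

Let $a\in\Qbar$ and $|\theta|<\pi/2$, and let $h$ be of type $G$ and holomorphic along the closed half-line $a+e^{-i\theta}[0,+\infty)$. By Cauchy's theorem and Lemma~\ref{lem1}, the integral of $h(t)e^{-zt}$ along this half-line is in $\cL$. Its tail is the germ at infinity of this branch of $h$. In view of \eqref{eq:sum}, we obtain
\begin{equation}\label{eq:tail}
e^{-az}\ff_\theta(1/z)\in\cL,\quad\text{with tail } g'(t-a)\text{ continued along the half-line.}
\end{equation}

\subsection{Structure of $\cL$}

Put $\omega_x(z)=z^x/\Gamma(1+x)$ and $\omega_{x,s}=\partial_x^s\omega_x$. For $h\in\cN$, let $Mh\in\cN$ be its continuation once counterclockwise along a large circle.

\begin{prop}\label{prop2}
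$(i)$ The map $M-1:\cN\to\cN$ is surjective.

$(ii)$ The set $\cL$ is the $\GG\cE[1/z]$-module generated by the functions $\omega_{x,s}$ with $x\in\Q\cap[0,1)$ and $s\in\N$. These functions are linearly independent over the field of meromorphic germs at $0$.
\end{prop}

\begin{proof}
$(i)$ For $P\in\GG[X]$, the map $M$ sends $t^ru(1/t)P(\log t)$ to $e^{2i\pi r}t^ru(1/t)P(\log t+2i\pi)$. The operator $P\mapsto e^{2i\pi r}P(X+2i\pi)-P(X)$ is surjective on $\GG[X]$. If $r\notin\Z$, this is because $e^{2i\pi r}-1$ is a unit of $\GG$. If $r\in\Z$, it is because $2i\pi$ is a unit.

$(ii)$ The independence follows from that of the functions $z^x(\log z)^s$. For $H\in\cN$, let
$$J(H)=\frac1{2i\pi}\int H(t)e^{-zt}dt,$$
where the path goes from $+\infty$ to $R$, then once counterclockwise along $|t|=R$, then back to $+\infty$. By Lemma~\ref{lem1}, $J(H)$ is in $\cL$, with tail $(MH-H)/(2i\pi)$. Hence $(i)$ gives $\cL=\GG\cE+J(\cN)$. Since $\omega_{0,0}=1$, it remains to show that $J(\cN)$ is the module in the statement.

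Let $\arg(-t)$ go from $-\pi$ to $\pi$ along the path. Hankel's formula reads $J((-t)^{-x-1})=-\omega_x$ for all $x$. As a $\GG$-module, $\cN$ is spanned by the germs
$$H_1=\partial_x^s(-t)^{m-x-1}\qquad\text{and}\qquad H_2=\sum_{n\ge0}u_n\,\partial_x^s(-t)^{-n-x-1},$$
where $x\in\Q\cap[0,1)$, $s\in\N$, $m\ge1$ and $\sum u_nt^n\in\cG$.

First, $J(H_1)=-z^{-m}\partial_x^s\big(x(x-1)\cdots(x-m+1)\,\omega_x\big)$. For fixed $x$ and $m$, as $s$ varies, these functions span the same $\Q$-vector space as the $z^{-m}\omega_{x,s}$.

Next, termwise integration gives
$$J(H_2)=-\sum_{j=0}^s\binom sj\omega_{x,s-j}\,F_j,\qquad F_j(z)=\sum_{n\ge0}u_n\,\partial_x^j\Big(\frac{n!}{(1+x)_n}\Big)\frac{z^n}{n!} .$$
The numbers $n!/(1+x)_n$, their inverses, and the sums $\sum_{\ell=1}^n(x+\ell)^{-q}$ with $q\geq1$ are sequences of coefficients of $G$-functions. By stability under Hadamard product, each $F_j$ is an $E$-function, and $F_0$ ranges over all of $\cE$. By induction on $s$, the functions $J(H_2)$ span $\sum_{x,s}\cE\,\omega_{x,s}$ over $\Qbar$. The proposition follows, because $\cE[1/z]=\cE+\sum_{m\ge1}\Qbar z^{-m}$.
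\end{proof}

\section{Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}}\label{sec5}

We first establish the two decompositions for $\cL$, and then identify $\cL$ with $\cV$. In each case there are two steps: we decompose the elements of $\GG\cE$, and we realize an arbitrary tail.

By \eqref{eq:sum}, if $h\in\cG_\K$ then $\int_0^{e^{-i\theta}\infty}h(t)e^{-zt}dt=\ff_\theta(1/z)$ for an \antie-function $\ff$ with coefficients in $\K$ and $\ff(0)=0$. If moreover $h$ is holomorphic along $[0,+\infty)$, we may integrate along $[0,+\infty)$ to compute $\ff_+$ and $\ff_-$.

\subsection{Decomposition with two exponentials}\label{ssec51}

Let $a=-\alpha$, $b=-\beta$ and $\K=\Q(i,\alpha,\beta)$. Let $\mathcal W$ be the additive group of functions
$$F(z)+e^{-az}\ff_{1,+}(1/z)+e^{-bz}\ff_{2,+}(1/z)$$
with coefficients in $\K$. By \eqref{eq:tail} we have $\mathcal W\subset\cL$, and we claim that $\mathcal W=\cL$. Let $S=[a,b]+[0,+\infty)$. This is a closed half-strip or half-line, hence a connected thin set.

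\medskip

\noindent{\em Step 1: $\GG\cE\subset\mathcal W$.} Let $y\in\GG\cE$. Put $c=(a+b)/2$ and $d=(b-a)/2$, and write $e^{cz}y(z)=\sum\mu_n(-dz)^n/n!$, so that $\sum\mu_nx^n\in\GG\cG$. Let $\varphi$ be given by Proposition~\ref{prop1} with $X=(S-c)/d$, and put $\psi(t)=\varphi((t-c)/d)/d$. Then
$$y(z)-\int_a^b\psi(t)e^{-zt}dt=e^{-cz}\sum_{n\ge0}\Big(\mu_n-\int_{-1}^1x^n\varphi(x)dx\Big)\frac{(-dz)^n}{n!}\in\cE_\K .$$
Since $\psi$ is holomorphic near $S$ and has polynomial growth, Cauchy's theorem gives
\begin{equation}\label{eq:cauchy}
\int_a^b\psi(t)e^{-zt}dt=e^{-az}\int_0^{+\infty}\psi(a+t)e^{-zt}dt-e^{-bz}\int_0^{+\infty}\psi(b+t)e^{-zt}dt .
\end{equation}
Both $\psi(a+t)$ and $\psi(b+t)$ are in $\cG_\K$, so $y\in\mathcal W$.

\medskip

\noindent{\em Step 2: each $h\in\cN$ is the tail of an element of $\mathcal W$.} Exchanging $a$ and $b$ if necessary, we assume that $a\notin b+[0,+\infty)$. Let $\Sigma$ be a finite set outside which $h$ can be continued along any path. Choose $\theta_0\in(0,\pi/2)$ such that the sector $\{a+re^{-i\theta}:r>0,\ 0<\theta<\theta_0\}$ does not meet $\Sigma$, and continue $h$ from infinity into this sector. This branch may be singular at $a$.

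Choose a rational $\rho>0$ such that the disk $|t-a|\le\rho$ meets neither $\Sigma\setminus\{a\}$ nor $b+[0,+\infty)$. Continue $h$ from the sector to the circle $|t-a|=\rho$ cut at $p=a-\rho$, and let $C$ be given by Lemma~\ref{lem2}. Then $h_1=h-C$ is holomorphic along each closed half-line $a+e^{-i\theta}[0,+\infty)$ with $0<\theta<\theta_0$. The function $C$ is holomorphic along $b+[0,+\infty)$. Both are of type $G$, so $h_1(a+x)$ and $C(b+x)$ are in $\GG\cG$.

By Lemma~\ref{lem4} there is $\psi$ of type $G$, holomorphic near $S$, such that $(h_1-\psi)(a+x)$ and $(C+\psi)(b+x)$ are in $\cG_\K$. For $\theta>0$ small, the function
$$e^{-az}\int_0^{e^{-i\theta}\infty}(h_1-\psi)(a+t)e^{-zt}dt+e^{-bz}\int_0^{+\infty}(C+\psi)(b+t)e^{-zt}dt$$
is then in $\mathcal W$. As $\psi$ is holomorphic near $S$, the same germ of $\psi$ at infinity occurs in both integrals. The tail is therefore $(h_1-\psi)+(C+\psi)=h$.

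\medskip

By Step 2, any element of $\cL$ differs from an element of $\mathcal W$ by an element of $\GG\cE$. By Step 1 we conclude that $\mathcal W=\cL$.

\subsection{Decomposition with a principal value}\label{ssec52}

Let $\mathcal W'$ be the additive group of functions $F(z)+\ff_\pv(1/z)$ with coefficients in $\Q(i)$. Again $\mathcal W'\subset\cL$ by \eqref{eq:tail}, and the same two steps will show that $\mathcal W'=\cL$. We use the principal branch of $(1-t)^{-1/2}$. Its boundary values on $(1,+\infty)$ are $i/\sqrt{t-1}$ from above and $-i/\sqrt{t-1}$ from below.

\medskip

\noindent{\em Step 1: $\GG\cE\subset\mathcal W'$.} Let $y\in\GG\cE$, and write $e^zy(z)=\sum\nu_nz^n/n!$. Apply Proposition~\ref{prop1} to $\sum\nu_nx^{2n}$ and $X=[-1,1]\cup i\R$. The even part of $\varphi$ has the same properties as $\varphi$, so we may assume that $\varphi$ is even. Then $\varphi(\sqrt{1-t})$ is holomorphic near $[0,+\infty)$, and
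$$k(t)=\frac{\varphi(\sqrt{1-t})}{\sqrt{1-t}}\in\cG_{\Q(i)} .$$
The singularity of $k$ at $1$ is integrable, and its two boundary values on $(1,+\infty)$ are opposite. The average of its two lateral Laplace transforms, which lies in $\mathcal W'$, is therefore
$$\int_0^1k(t)e^{-zt}dt=e^{-z}\int_{-1}^1\varphi(x)e^{zx^2}dx=e^{-z}\sum_{n\ge0}\frac{z^n}{n!}\int_{-1}^1x^{2n}\varphi(x)dx .$$
It differs from $y$ by an element of $\cE_{\Q(i)}$. Hence $y\in\mathcal W'$.

\medskip

\noindent{\em Step 2: each $h\in\cN$ is the tail of an element of $\mathcal W'$.} By Proposition~\ref{prop2}$(i)$ there is $H\in\cN$ such that $MH-H=2i\sqrt{t-1}\,h$. Let $R$ be a large integer. Continue $H$ counterclockwise to the region $|t|\ge R$ cut along $[R,+\infty)$, and apply Lemma~\ref{lem2} to the circle $|t|=R$ with $p=R$. We obtain a function $\Phi=H-C$ of type $G$, holomorphic on $\CC\setminus[R,+\infty)$. Its germ at $+\infty$ is $H-C$ from above, and $MH-C$ from below.

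By Lemma~\ref{lem3} there is $\psi\in\GG\cG$, holomorphic near $[0,+\infty)$, such that $\Phi-\psi\in\cG_{\Q(i)}$. Then $k=(\Phi-\psi)/\sqrt{1-t}$ is in $\cG_{\Q(i)}$. The average of its two lateral Laplace transforms is in $\mathcal W'$, and its tail is
$$\frac{i(H-C-\psi)-i(MH-C-\psi)}{2\sqrt{t-1}}=h .$$

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{th3}]
By \S\ref{ssec51} we have $\cL=\mathcal W\subset\cV$. Conversely, the functions $\ff_+(1/z)$ form a ring, because 1-summation is multiplicative \cite{ramis}. Hence $\cV$ consists of finite sums of products $F(z)\ff_+(1/z)$. These products lie in $\cL$ by \eqref{eq:tail}, since $\cL$ is an $\cE$-module by Proposition~\ref{prop2}. Thus
$$\cV=\cL=\mathcal W=\mathcal W' .$$
Together with \eqref{eq:tail}, this proves $(i)$ and $(ii)$.

The elements of $\GG$ are in $\GG\cE\subset\cV$. Conversely, by Proposition~\ref{prop2}$(ii)$ a constant function in $\cV$ belongs to $\GG\cE[1/z]$, so its value is in $\GG$. If $\xi\in\GG$ is real, apply Step 1 of \S\ref{ssec51} to $y=\xi$, with $a=0$ and $b=1$. The integrals in \eqref{eq:cauchy} are along $[0,+\infty)$. Taking real parts therefore gives \eqref{eq:xi}, with rational coefficients and $\ff_1(0)=0$. This proves $(iii)$.

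If $F(z)+e^{\alpha z}\ff_+(1/z)$ is constant, then it is in $\GG$ by $(iii)$, so its tail is zero. By \eqref{eq:tail}, $\ff$ is constant. Letting $z\to0$, we see that the constant is the algebraic number $F(0)+\ff(0)$. This proves $(iv)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th1} and~\ref{th2}]
By definition, $\VV$ is the set of values at $1$ of the elements of $\cV$. Theorem~\ref{th1} and the first assertion of Theorem~\ref{th2} follow from Theorem~\ref{th3}.

Let $\bar\ff$ be obtained from $\ff$ by conjugating the coefficients. The complex conjugate of $\ff_\pm(1)$ is $\bar\ff_\mp(1)$. Hence $\overline\DD$ is the set of numbers $\ff_-(1)$, which is contained in $\VV$ by \eqref{eq:tail}. It follows that $\VV=\EE+\DD+\overline\DD$, and that $\VV$ is stable under conjugation. If $F(1)+\ff_\pv(1)$ is real, with coefficients in $\Q(i)$, it is unchanged when we replace $F$ and $\ff$ with $(F+\bar F)/2$ and $(\ff+\bar\ff)/2$. These series have rational coefficients, and then $\ff_\pv(1)=\Re\ff_+(1)$.
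\end{proof}

\section{Consequences of Conjecture \ref{conj}}\label{sec6}

In this section we prove Theorem~\ref{th4}. We use the theorem of Andr\'e \cite{andre2} and Beukers \cite{beukers}: if an $E$-function $F$ vanishes at $1$, then $F(z)/(z-1)$ is an $E$-function.

By Theorem~\ref{th3}$(ii)$, Conjecture~\ref{conj} says that any $y\in\cV$ with $y(1)=0$ is equal to $(z-1)y_1$ for some $y_1\in\cV$. By \S\ref{ssec41}, the tails $h$ of $y$ and $k$ of $y_1$ then satisfy
\begin{equation}\label{eq:ode}
k'-k=h .
\end{equation}
Note that a function $ce^t$ is of type $G$ only if $c=0$.

\begin{lem}\label{lem5}
Assume Conjecture~\ref{conj}. Let $y_0\in\GG\cE$, and suppose that $y_0(1)+\ff_\theta(1)=0$ with $|\theta|<\pi/2$. Then $\ff_\theta(1)$ is algebraic, and $(\ff(1/z)-\ff_\theta(1))/(z-1)$ is an \antie-function in $1/z$.
\end{lem}

\begin{proof}
Let $g$ be as in \eqref{eq:sum}. By \eqref{eq:tail} and \eqref{eq:ode}, there is $k$ of type $G$ such that $k'-k=g'$ near infinity on the half-line of integration. This equation continues $k$ along the half-line up to $0$, so $k\in\GG\cG$. Let $\lambda:\CC\to\Qbar$ be $\Qbar$-linear with $\lambda(1)=1$. The $G$-function $\lambda(k)$ solves the same equation. Hence $k-\lambda(k)$ is a multiple of $e^t$ of type $G$, and so $k=\lambda(k)\in\cG$. An integration by parts gives
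$$\ff_\theta(1/z)=g(0)-k(0)+(z-1)\int_0^{e^{-i\theta}\infty}k(t)e^{-zt}dt .$$
The lemma follows by letting $z=1$, and by taking asymptotic expansions at $+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
$(i)$ Write $\Psi(z)=F(z)+\ff(1/z)$. Lemma~\ref{lem5} shows that $\kappa=\ff_\theta(1)=-F(1)$ is algebraic, and that $(\ff(1/z)-\kappa)/(z-1)$ is an \antie-function. By the Andr\'e--Beukers theorem, $(F(z)+\kappa)/(z-1)$ is an $E$-function. Their sum is $\Psi(z)/(z-1)$.

$(ii)$ Suppose that $\xi=F(1)+e^\alpha\ff_+(1)$ is in $\GG$. Lemma~\ref{lem5}, applied with $y_0=e^{-\alpha z}(F(z)-\xi)$, shows that $\ff_+(1)$ is algebraic. Hence $\xi=F_1(1)$ for an $E$-function $F_1$. Write $F_1(z)-\xi=(z-1)y_1(z)$ with $y_1\in\cV$. By \eqref{eq:ode} the tail of $y_1$ satisfies $k'=k$, so it is zero and $y_1\in\GG\cE$. If a $\Qbar$-linear form $\lambda:\CC\to\Qbar$ vanishes on $\Qbar$, we get $-\lambda(\xi)=(z-1)\lambda(y_1)$ with $\lambda(y_1)\in\cE$. Letting $z=1$ gives $\lambda(\xi)=0$. Since $\lambda$ is arbitrary, $\xi$ is algebraic.

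$(iii)$ The function
$$y(z)=\int_0^{+\infty}t^{a-1}(\log t)^se^{-zt}dt=(-1)^ss!\sum_{n\ge0}\frac{(-z)^n}{n!(n+a)^{s+1}}+\int_1^{+\infty}t^{a-1}(\log t)^se^{-zt}dt$$
is in $\cL$, with tail $t^{a-1}(\log t)^s$, and $y(1)=\Gamma^{(s)}(a)$. Suppose that $\Gamma^{(s)}(a)=y_0(1)+\ff_+(1)$ with $y_0\in\GG\cE$; this covers both cases of the statement. By \eqref{eq:ode} there is $k$ of type $G$ such that
$$k'-k=t^{a-1}(\log t)^s-g'(t)$$
along the half-line that defines $\ff_+$. Near $0$, the function $k$ differs by a holomorphic function from
$$e^t\int_0^t\tau^{a-1}(\log\tau)^se^{-\tau}d\tau=t^a\sum_{j=0}^sU_j(t)(\log t)^j,$$
where the $U_j$ are entire and $U_s(t)=\sum_{n\ge0}t^n/(a)_{n+1}$. Since $a\notin\Z$ or $s\ge1$, the term $t^aU_s(t)(\log t)^s$ is determined by the expansion \eqref{eq:nilsson} of $k$ at $0$. Hence $U_s$ is of type $G$. But an entire function of type $G$ is a polynomial, and $U_s$ is not. This is a contradiction.
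\end{proof}

\begin{Remark}
Conjecture~\ref{conj} has a purely numerical form. We have $\GG\cE\simeq\GG\otimes_{\Qbar}\cE$, and $\cE[1/z]/(z-1)\simeq\EE$ by the Andr\'e--Beukers theorem. By Proposition~\ref{prop2}, the quotient $\cV/(z-1)\cV$ is thus a free module over $\GG\otimes_{\Qbar}\EE$, with basis $(\omega_{x,s})$. The conjecture asserts that its map to $\CC$ is injective. It is therefore equivalent to the following two statements taken together: $\GG$ and $\EE$ are linearly disjoint over $\Qbar$; and the numbers $(1/\Gamma)^{(s)}(1+x)$, for $x\in\Q\cap[0,1)$ and $s\in\N$, are linearly independent over the ring generated by $\GG$ and $\EE$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{andre} Y. Andr\'e, S\'eries Gevrey de type arithm\'etique I. Th\'eor\`emes de puret\'e et de dualit\'e, {\em Ann. of Math.} {\bf 151} (2000), 705--740.

\bibitem{andre2} Y. Andr\'e, S\'eries Gevrey de type arithm\'etique II. Transcendance sans transcendance, {\em Ann. of Math.} {\bf 151} (2000), 741--756.

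\bibitem{beukers} F. Beukers, A refined version of the Siegel--Shidlovskii theorem, {\em Ann. of Math.} {\bf 163} (2006), 369--379.

\bibitem{coulomb} M. Coulomb, Explicit asymptotic expansion of hypergeometric functions and applications, preprint arXiv:2612.22420 (2026).

\bibitem{FR14} S. Fischler and T. Rivoal, On the values of $G$-functions, {\em Comment. Math. Helv.} {\bf 89} (2014), 313--341.

\bibitem{FR16} S. Fischler and T. Rivoal, Arithmetic theory of $E$-operators, {\em J. \'Ec. polytech. Math.} {\bf 3} (2016), 31--65.

\bibitem{FR18} S. Fischler and T. Rivoal, Microsolutions of differential operators and values of arithmetic Gevrey series, {\em Amer. J. Math.} {\bf 140} (2018), 317--348.

\bibitem{FR24} S. Fischler and T. Rivoal, Relations between values of arithmetic Gevrey series, and applications to values of the Gamma function, {\em J. Number Theory} {\bf 261} (2024), 36--54; arXiv:2301.13518.

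\bibitem{hadamard} J. Hadamard, Th\'eor\`eme sur les s\'eries enti\`eres, {\em Acta Math.} {\bf 22} (1899), 55--63.

\bibitem{ramis} J.-P. Ramis, {\em S\'eries divergentes et th\'eories asymptotiques}, Panoramas et Synth\`eses, Soc. Math. France, 1993.

\bibitem{WW} E. T. Whittaker and G. N. Watson, {\em A Course of Modern Analysis}, 4th edition, Cambridge University Press, 1927.

\end{thebibliography}

\noindent Keywords: $G$-functions, $E$-functions, \antie-functions, mixed functions, Borel--Laplace summation, Gamma function.

\medskip

\noindent MSC 2020: 11J91 (Primary); 33B15, 40G10 (Secondary).

\end{document}
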